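\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\Diamond$}}{\end{proof}}

\title[Attractors of polynomial systems]{On the attractors and physical measures of polynomial systems with rational coefficients}
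\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which sets and measures describe the typical asymptotic behaviour of a polynomial flow with rational coefficients. Allowing extra coordinates that vanish on the attractor, the metric attractors and the topological attractors are exactly the $\Pi_2$ continua, and the physical measures are exactly the limit computable measures. The three objects can be prescribed simultaneously, subject only to the obvious inclusions between them. All of them are also realized by polynomial maps and, on an open set of initial conditions, by quadratic maps and flows. In particular, there is a polynomial map with rational coefficients whose attractor is $\Pi_2$-complete and whose physical measure has $\Sigma_2$-complete support, which is the worst possible for any computable system.
\end{abstract}

\maketitle

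\section{Introduction}

Many of the dynamical systems studied on computers, from the Lorenz equations to the H\'enon map, are given by a few polynomials with rational coefficients. Such a system is a finite object and can be handed to a machine exactly. What one wants in return is a description of the long-term behaviour of a typical orbit: the set on which it accumulates, and the frequency with which it visits each part of that set. It is natural to ask which sets and which frequencies can occur, and whether they can be computed from the equations.

Rojas and Sablik \cite{RS} studied the second question for computable continuous maps. They proved that metric and topological attractors lie at level $\Pi_2$ of the arithmetical hierarchy and statistical attractors at level $\Sigma_2$, and they attained these bounds with symbolic systems. They asked whether the bounds remain tight under regularity assumptions, pointing out that the problem is largely open for smooth maps. They also asked for conditions that would make the attractors of physically plausible systems computable.

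Their examples store an algorithm in infinitely many independent pieces of the map. Another known source of non-computability is a specially constructed real parameter \cite{BY,RY20}. A polynomial with rational coefficients offers neither possibility, so one might expect its attractors to be much simpler. In this paper we show that they are not. For flows we solve the inverse problem completely: once the dimension is allowed to grow, the only restrictions are connectedness and those that hold for all computable systems.

\bigskip

\noindent\textbf{Structure of the paper and main results.} Section~\ref{sec:def} contains the definitions. Section~\ref{sec:upper} records the necessary conditions. If a system has a metric attractor $K$, a topological attractor $K'$ and a physical measure $\mu$, then $K$ and $K'$ are $\Pi_2$, the measure $\mu$ is limit computable, and
\[
\supp\mu\subset K\subset K'.
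\]
For a flow, $K$ and $K'$ are also connected.

Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:real}, is the converse. Every such triple in $[-1,1]^m$ is realized by a polynomial flow with rational coefficients, and also by a polynomial map. The realization is exact: the attractor is the set $K\times\{0\}$ itself, not a homeomorphic copy or an approximation. The dimension and the degree are bounded in terms of $m$ alone. For example, there is a polynomial differential equation with rational coefficients almost all of whose solutions have the Mandelbrot set as their $\omega$-limit set.

The proof rests on Theorem~\ref{thm:sim}, which says that a polynomial system can follow any computable curve from almost every initial condition. It is proved in Section~\ref{sec:sim}. The system stores no computation. Oscillators sweep through all integer tuples, a Diophantine equation recognizes the tuples that describe the curve, and a second Diophantine equation slows the motion until the required solutions are within reach. Errors are damped, so nothing has to be initialized.

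In Section~\ref{sec:cor} we lower the degree to two and draw consequences. The $\Pi_2$ and $\Sigma_2$ bounds of \cite{RS} are attained by polynomial maps with rational coefficients, and such maps can have wild attractors whose metric and topological versions have opposite complexities. Moreover, one polynomial system has all the $\Pi_2$ continua of $[-1,1]^m$ as $\omega$-limit sets of open sets of points.

\medskip

\noindent\textbf{Related work.} Attractors of the logistic family are computable from the parameter \cite{RY19}, and so are geometric Lorenz attractors \cite{GRZ}. The physical measure of a logistic map can be non-computable for a specially constructed computable parameter \cite{RY20}, and so can the basin of a sink of an analytic system \cite{GZ}. For the shape of attractors, continuous maps of low-dimensional manifolds are completely flexible \cite{HM}, while analytic flows on the sphere are very restricted \cite{JL}. Connected $\Pi_2$ sets appear as the sets of limit measures of cellular automata \cite{HS} and of Gibbs measures at low temperature \cite{GST}. Our Lemma~\ref{lem:approx} is a variant of the approximation argument used in those papers.

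Polynomial differential equations can simulate Turing machines \cite{GCB}, also after compactification \cite{CMP}, and a fixed one can approximate any continuous function \cite{BP}. These results concern suitably initialized orbits and do not identify the limit set of a typical one. Closest to our methods are the recent proofs that stability of polynomial vector fields is undecidable, by Korda \cite{Kor} and by Shevchenko, Liu and Liu \cite{SLL}, which also have to control arbitrary initial conditions. Korda uses growing gains and a compactification with equilibria at infinity, as we do, and \cite{SLL} starts from Diophantine equations. Those papers encode one bit in each system, whereas we prescribe the whole limit set and its statistics. Testing for integer zeros by means of sines and sums of squares goes back to Richardson \cite{Ric}, and writing a value by fast relaxation goes back to Branicky \cite{Bra}. One polynomial field is used both as a flow and through its Euler steps in \cite{Bou}, for a different purpose.

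\section{Preliminary definitions}\label{sec:def}

\subsection{Polynomial systems and their attractors}

A \emph{box} is a product $X\subset\R^d$ of copies of $[-1,1]$ and of the closed unit disc. We write $\lambda$ for the normalized Lebesgue measure on $X$. A \emph{polynomial system} on $X$ is either a polynomial map sending $X$ into itself, or the forward flow of a polynomial vector field that leaves $X$ invariant. \emph{The coefficients are always rational.} The orbit of $x$ is written $x(\tau)$, with $\tau\in\N$ or $\tau\in[0,\infty)$, and $\omega(x)$ is its set of accumulation points. The \emph{empirical measures} of $x$ are the averages of $\delta_{x(\tau)}$ over $0\le\tau<T$.

\begin{definition}
A compact set $K$ is the \emph{metric attractor} of the system if $\omega(x)=K$ for almost every $x\in X$. It is the \emph{topological attractor} if $\omega(x)=K$ for a residual set of $x\in X$. A probability measure $\mu$ is the \emph{physical measure} if the empirical measures of almost every $x\in X$ converge weakly to $\mu$. Its support is then the \emph{statistical attractor}.
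\end{definition}

These are equivalent to the definitions of \cite{RS}, which follow Milnor \cite{Mil}. A \emph{continuum} is a non-empty compact connected set. For $m\le d$ we identify $\R^m$ with $\R^m\times\{0\}\subset\R^d$, so that sets and measures in $\R^m$ are also sets and measures in $\R^d$.

\subsection{Computability notions}

We use the arithmetical hierarchy and the limit lemma as in \cite{Soa}, and write $\emptyset'$ for the halting problem. A compact set $K$ is $\Pi_2$ if the closed rational balls (equivalently, the closed dyadic cubes) disjoint from $K$ can be enumerated with the oracle $\emptyset'$. It is $\Sigma_2$ if the open rational balls that meet $K$ can be so enumerated. We call it \emph{complete} for its class if a complete set of integers of that class many-one reduces to the question of which balls meet $K$.

A \emph{rational measure} is a finitely supported probability measure with rational atoms and weights. A measure is \emph{limit computable} if it is the weak limit of a computable sequence of rational measures. By the limit lemma, this is the same as being computable with the oracle $\emptyset'$.

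We need the theorem of Davis, Putnam, Robinson and Matiyasevich in the form given by universal equations \cite[Chapters 4 and 5]{Mat}. One passes from $\N$ to $\Z$ by the four squares theorem.

\begin{theorem}\label{thm:dprm}
For every $j$ there are integers $\nu$ and $b$ such that every recursively enumerable subset of $\Z^j$ is the projection, on the first $j$ coordinates, of the set of integer zeros of a polynomial in $\Z[n_1,\dots,n_\nu]$ of degree at most $b$.
\end{theorem}

\section{Obstructions to realization}\label{sec:upper}

For maps, the complexity bounds below are due to Rojas and Sablik \cite[Theorem 1]{RS}. We include a short proof that also covers flows.

\begin{proposition}\label{prop:upper}
Let $K$, $K'$ and $\mu$ be the metric attractor, the topological attractor and the physical measure of a polynomial system. The following hold for those of them that exist.
\begin{itemize}
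\item[(i)] $K$ and $K'$ are $\Pi_2$. For a flow, they are continua.
\item[(ii)] $\mu$ is limit computable and $\supp\mu$ is $\Sigma_2$.
\item[(iii)] $\supp\mu\subset K\subset K'$.
\end{itemize}
\end{proposition}

\begin{proof}
The point $x(\tau)$ is computable from $x$ and $\tau$. For a closed dyadic cube $C$, let $O_n$ be the set of $x\in X$ such that $\dist(x(\tau),C)<1/n$ for some $\tau\geq n$. These sets are effectively open, uniformly in $C$ and $n$, and they decrease to $\{x:\omega(x)\cap C\ne\emptyset\}$. Hence $C$ meets $K$ if and only if $\lambda(O_n)>1/2$ for all $n$. By Baire's theorem, $C$ meets $K'$ if and only if every $O_n$ is dense. Both conditions are $\Pi_2$. The $\omega$-limit sets of a flow on $X$ are continua, so (i) follows. If $C$ meets $K$, then each $O_n$ has full measure and is therefore dense. Thus $K\subset K'$. The inclusion $\supp\mu\subset K$ is immediate.

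By dominated convergence, $\mu$ is the limit of the time averages of the images of $\lambda$, and these are uniformly computable. So $\mu$ is limit computable. An open ball meets $\supp\mu$ if and only if it has positive measure, which is semi-decidable with the oracle $\emptyset'$.
\end{proof}

\section{Realizing prescribed attractors}\label{sec:real}

We now state that there are no other obstructions.

\begin{theorem}\label{thm:main}
Let $K\subset K'\subset[-1,1]^m$ be $\Pi_2$ continua. There are a box $X\subset\R^d$ and a vector field $F$ such that the flow of $F$ and the map $\id+F$ are both polynomial systems on $X$, and for each of them:
\begin{itemize}
\item[(i)] $K$ is the metric attractor and $K'$ is the topological attractor;
\item[(ii)] if $K=K'$, then $\omega(x)=K$ for every $x\in X$ outside a finite union of proper linear subspaces.
\end{itemize}
Given in addition a limit computable measure $\mu$ with $\supp\mu\subset K$, one can choose $F$ so that
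\begin{itemize}
\item[(iii)] $\mu$ is the physical measure.
\end{itemize}
The dimension $d$ and the degree of $F$ are bounded in terms of $m$ alone.
\end{theorem}

The dynamical part of the proof is the next statement, proved in Section~\ref{sec:sim}. Let $c:\R^2\to[-1,1]^m$ be continuous. We view it as a family of curves $c(\cdot,u)$, and write $\Lambda_u$ for the set of accumulation points of $c(\sigma,u)$ as $\sigma\to+\infty$. The curve $c(\cdot,u)$ is \emph{$\mu$-distributed} if, for every continuous $\varphi$ and every $h>0$,
\[
\frac1h\int_S^{S+h}\varphi(c(\sigma,u))\,d\sigma\longrightarrow\int\varphi\,d\mu\qquad\text{as }S\to+\infty.
\]

\begin{theorem}\label{thm:sim}
Let $c:\R^2\to[-1,1]^m$ be computable. There are a box $X\subset\R^d$, two of its coordinates $\eps$ and $\eta$, a finite union $Z\supset\{\eps=0\}$ of proper linear subspaces, and a vector field $F$ with the following properties. The flow of $F$ and the map $\id+F$ are polynomial systems on $X$. For each of them and every $x\in X\setminus Z$, with $u=\eta(x)/\eps(x)$:
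\begin{itemize}
\item[(a)] $\omega(x)=\Lambda_u$;
\item[(b)] if $c(\cdot,u)$ is $\mu$-distributed, then the empirical measures of $x$ converge to $\mu$.
\end{itemize}
The dimension $d$ and the degree of $F$ are bounded in terms of $m$ alone.
\end{theorem}

To apply it we must turn $K$, $K'$ and $\mu$ into a family of curves. Call \emph{figure} a non-empty connected finite union of closed dyadic subcubes of $[-1,1]^m$. In the rest of this section distances are taken in the maximum norm. If no measure is prescribed, everything that concerns $\mu$ is to be omitted.

\begin{lemma}\label{lem:approx}
There are computable sequences of figures $E_n\subset E'_n$ and of rational measures $\mu_n$ supported in $E_n$ such that:
\begin{enumerate}
\item $E_n\cap E_{n+1}\neq\emptyset$;
\item each neighbourhood of $K$ (respectively $K'$) contains $E_n$ (respectively $E_n'$) for all large $n$;
\item for infinitely many $n$, both $K\subset E_n$ and $K'\subset E'_n$;
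\item $\mu_n\to\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Using $\emptyset'$, enumerate the dyadic cubes disjoint from $K'$. Let $U'_j$ be the union of the cubes of generation $j$ that are not contained in a cube enumerated during the first $j$ steps. Define $U_j$ in the same way, using the enumerations for both $K$ and $K'$. Then $U_j\subset U'_j$, and these sets decrease to $K$ and $K'$.

Let $C_j$ be the component of $U_j$ that contains $K$. By compactness, some $U_i$ with $i\geq j$ lies in a single component of $U_j$, and that component must be $C_j$. So $\emptyset'$ computes $C_j$. Likewise it computes the component $C'_j$ of $U'_j$ that contains $K'$. The figures $C_j\subset C_j'$ decrease to $K$ and $K'$, and $C_0=C_0'=[-1,1]^m$.

By the limit lemma there are computable pairs of figures $C_{j,n}\subset C'_{j,n}$ that equal $C_j\subset C_j'$ when $n$ is large compared with $j$, and for all $n$ when $j=0$. Let $\tilde\mu_n\to\mu$ be a computable sequence of rational measures. Let $j(n)$ be the largest $j\le n$ such that, for all $1\le i\le j$,
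\begin{gather*}
(C_{i,n},C'_{i,n})=(C_{i,n-1},C'_{i,n-1}),\qquad C_{i,n}\subset C_{i-1,n},\qquad C'_{i,n}\subset C'_{i-1,n},\\
\int\dist(\cdot,C_{i,n})\,d\tilde\mu_n\le 1/i .
\end{gather*}
These conditions are decidable, and for fixed $i$ they hold for all large $n$. So $j(n)$ is computable and tends to infinity. Put $E_n=C_{j(n),n}$ and $E_n'=C'_{j(n),n}$. Obtain $\mu_n$ by moving each atom of $\tilde\mu_n$ to a nearest rational point of $E_n$.

Properties (2) and (4) follow from $j(n)\to\infty$. The figures $C_{i,n}$ with $i\le\max(j(n),j(n+1))$ are nested and include both $E_n$ and $E_{n+1}$, which gives (1). Finally, infinitely many $n$ satisfy $j(n')\geq j(n)$ for all $n'\geq n$. For such an $n$ the pair of index $j(n)$ never changes after stage $n$, so it is the true pair. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\geq2$ compute a rational point $a_n\in E_{n-1}\cap E_n$, and put
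\[
\chi_n(u)=\min\bigl(1,\max(0,\,2-2^n\dist(2^nu,\Z))\bigr).
\]
Set $c(\sigma,u)=a_2$ for $\sigma\le2$. Cut $[n,n+1]$ into $n+2$ equal pieces, and define $c(\cdot,u)$ on them by means of computable rational polygonal paths, as follows.
\begin{itemize}
\item Take a path in $E_n'$ that starts at $a_n$ and is $1/n$-dense in $E_n'$. On the first piece, follow the fraction $\chi_n(u)$ of this path and retrace it.
\item On each of the next $n$ pieces, run through one loop in $E_n$ based at $a_n$. The loop rests at each atom of $\mu_n$ for a proportion of its time equal to $1-1/n$ times the weight of the atom.
\item On the last piece, go from $a_n$ to $a_{n+1}$ along a path in $E_n$ that is $1/n$-dense in $E_n$.
\end{itemize}
The function $c$ is computable. By (2) and (3), $K\subset\Lambda_u\subset K'$ for every $u$.

The set $\{\chi_n\ne0\}$ has measure at most $2^{2-n}$ in each unit interval. By the Borel--Cantelli lemma, for almost every $u$ we have $\chi_n(u)=0$ for all large $n$, and then $\Lambda_u=K$. On the other hand, $\chi_n=1$ on a neighbourhood of $2^{-n}\Z$. So for a residual set of $u$ we have $\chi_n(u)=1$ for infinitely many of the $n$ in (3), and then $\Lambda_u=K'$.

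For fixed $h$, an interval $[S,S+h]$ is a union of complete loops, up to a set of length $O(1/S)$. The distribution of each loop is within $O(1/n)$ of $\mu_n$, for some $n\geq S-1$. By (4), every curve $c(\cdot,u)$ is $\mu$-distributed.

Now apply Theorem~\ref{thm:sim}. The function $\eta/\eps$ is a submersion on $\{\eps\ne0\}$, so preimages of null sets are null and preimages of meager sets are meager. Statements (i), (ii) and (iii) follow.
\end{proof}

\section{Following a computable curve}\label{sec:sim}

In this section we prove Theorem~\ref{thm:sim}. We first build a non-autonomous system in a time variable $t$, with $u$ as a parameter, and analyse it in the presence of small errors. We then fold it into a box. The tolerance to errors will give the results for maps and for quadratic systems. Norms are now Euclidean.

\subsection{The equations}

\noindent\textbf{A table for $c$.} Compute strictly increasing integers $q_n\geq n$, for $n\geq1$, such that
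\begin{equation}\label{eq:modulus}
|c(\xi)-c(\xi')|\le 1/n\qquad\text{whenever }\xi\in[-n,n]^2\text{ and }|\xi-\xi'|\le3/q_n.
\end{equation}
The function $\psi(w)=2w/(1+w^2)$ is $2$-Lipschitz and maps $[-1,1]$ onto itself. So for each $p\in\Z^2$ with $p/q_n\in[-n,n]^2$ we can compute $a\in\Z^m$ with
\begin{equation}\label{eq:entry}
|\psi(a_l/q_n)-c_l(p/q_n)|\le2/n\qquad(1\le l\le m).
\end{equation}
We call $(q_n,p,a)\in\Z^{m+3}$ an \emph{entry of level $n$}. By Theorem~\ref{thm:dprm} there is a polynomial $P$ such that a tuple is an entry if and only if it extends to an integer zero of $P$.

By searching for these zeros, compute a non-decreasing function $W$, with $W(0)=0$ and $W(n)\geq q_n$, such that each entry of level $n$ extends to a zero whose coordinates have modulus at most $W(n)$. By Theorem~\ref{thm:dprm} again there is a polynomial $Q$ such that $(n_1,n_2)\in\Z^2$ extends to an integer zero of $Q$ if and only if
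\[
n_2=W(2|n_1|)^4 .
\]
We may assume that $P$ and $Q$ both have $\nu$ variables and degree at most $b$, where $\nu$ and $b\geq4$ depend only on $m$. Let
\[
\hat P(v)=v_0^bP(v_1/v_0,\dots,v_\nu/v_0),
\]
and define $\hat Q$ likewise. Finally, put
\[
\rho(t)=\max\{n\geq0:\ W(2n)\le t^{1/3}\}.
\]
This function is non-decreasing, tends to infinity, and is at most $t^{1/3}$. It is used only in the analysis.

\medskip
\noindent\textbf{Definition of the system.} Set
\[
\beta=2b+2,\qquad \alpha_j=(j+1)(\beta+3),\qquad L=\alpha_{\nu+2}.
\]
Fix an even integer $\gamma\geq L+\beta+5$ and write $G(g)=t^{L+2}g^\gamma\geq0$. One more exponent, $N$, will be fixed in Claim~\ref{cl:gate}.

The complex variables are $\vartheta$, $\zeta_0,\dots,\zeta_{\nu+1}$ and $z_0,\dots,z_\nu$. The real variables are $r$, $s$, $y_1,\dots,y_m$, and the \emph{gates} $g_0,\dots,g_\nu,g_P,g_Q$. We abbreviate
\[
v_j=t\im\zeta_j,\qquad \tilde v_j=\im\zeta_j+\alpha_jt^{\alpha_j}\re\zeta_j,\qquad \sigma=s+\re\vartheta,\qquad \xi=(\sigma,u),
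\]
and
\begin{align*}
S_P&=36(v_0-6)^2+|v_1\xi-(v_2,v_3)|^2+v_{\nu+1}^2-49,\\
S_Q&=36(v_0-6)^2+(v_0r-v_1)^2+v_{\nu+1}^2-49,\\
D_P&=\hat P(v)^2+S_P^2+\sum_{j=0}^\nu|z_j-1|^2,\qquad
D_Q=\hat Q(v)^2+S_Q^2+\sum_{j=0}^\nu|z_j-1|^2,\\
H_j&=1+t^{2\beta-1}v_j^2,\qquad H_P=1+t^{2b+1}D_P,\qquad H_Q=1+t^{2b+1}D_Q.
\end{align*}
With $\bullet$ ranging over $0,\dots,\nu,P,Q$, the system is
\begin{equation}\label{eq:sys}
\begin{aligned}
\vartheta'&=\ii\vartheta,\qquad\qquad \zeta_j'=\ii\alpha_jt^{\alpha_j-1}\zeta_j,\\
g_\bullet'&=t^N(1-H_\bullet g_\bullet),\\
z_j'&=\ii\tilde v_jz_j+G(g_j)(1-z_j),\\
r'&=G(g_Q),\qquad s'=(r-s)/t,\\
y_l'&=G(g_P)\bigl(2v_1v_{3+l}-(v_1^2+v_{3+l}^2)\,y_l\bigr)-y_l .
\end{aligned}
\end{equation}

The variables have the following roles. The signals $v_j$ sweep through all tuples, and $z_j$ locks to $e^{\ii v_j}$. So $D_P$ is small when $v_0$ is close to $2\pi$ and $(v_1,\dots,v_\nu)/2\pi$ is close to a zero of $P$ whose entry describes $c$ near $\xi$. The signal $v_{\nu+1}$ is a slack variable. At such moments $g_P$ lets $y$ copy the entry. The variable $r$ advances only when $Q$ certifies that the next levels of the table are within reach, and $s$ smooths $r$. Meanwhile $\vartheta$ moves $\sigma$ back and forth, so that the time spent waiting has the right statistics.

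\subsection{Properties of the solutions}

An \emph{approximate solution} is a locally Lipschitz curve on some interval $[t_0,\infty)$ that satisfies each equation of \eqref{eq:sys} almost everywhere, up to an error $O(t^{-2})$. For such a curve, $\vartheta e^{-\ii t}$ and $\zeta_je^{-\ii t^{\alpha_j}}$ converge, with error $O(1/t)$. We call the curve \emph{non-degenerate} if all these limits are non-zero.

\begin{proposition}\label{prop:core}
For a suitable $N$ depending only on $m$, every non-degenerate approximate solution has the following properties. The variables $r$ and $s$ are $O(t^{1/3})$ and the others are bounded. Moreover $\sigma(t)\to+\infty$ and
\[
y(t)-c(\sigma(t),u)\longrightarrow0 .
\]
If $c(\cdot,u)$ is $\mu$-distributed, then $\frac1{2\pi}\int_t^{t+2\pi}\varphi(y)\to\int\varphi\,d\mu$ for every continuous $\varphi$.
\end{proposition}

\begin{proof}
Throughout, $t$ is large and the implied constants may depend on the solution. We write $I_t=[t-t^{-\beta},t]$.

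We use three times the following consequence of variation of constants. Suppose that $w'=B-Aw$ on an interval $I=[t_1,t]$, with $A\geq0$, and that $|B-Aw_*|\le\delta A+\delta'$ on $I$ for some constant $w_*$. Then
\begin{equation}\label{eq:track}
|w(t)-w_*|\le e^{-\int_IA}\,|w(t_1)-w_*|+\delta+\delta'|I| .
\end{equation}

Say that the gate $g_\bullet$ is \emph{open} at time $t$ if $H_\bullet\le3/2$, and \emph{shut} if $H_\bullet\geq t$.

\begin{claim}\label{cl:gate}
The variables $g_\bullet$, $z_j$ and $y_l$ are bounded. For a suitable $N$, we have $G(g_\bullet)\geq2^{-\gamma}t^{L+2}$ when the gate is open, and $G(g_\bullet)=O(t^{-\beta-3})$ when it is shut.
\end{claim}

\begin{claimproof}
We have $H_\bullet\geq1$, $G\geq0$ and $2|v_1v_{3+l}|\le v_1^2+v_{3+l}^2$. Hence, when one of these variables has modulus at least $1$, its modulus grows at rate at most $O(t^{-2})$. So they are bounded.

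It follows that $\vartheta,\zeta_j,z_j,r,s$ and their derivatives are bounded by powers of $t$ that do not depend on $N$. Thus $H_\bullet'=O(t^M)$ for some $M$ depending only on $m$. Take $N=M+4$. On $[t-t^{-M-2},t]$ the function $1/H_\bullet$ varies by $O(t^{-2})$, and $A=t^NH_\bullet$ has integral at least $t$. By \eqref{eq:track}, $g_\bullet=1/H_\bullet+O(t^{-2})$. So $g_\bullet\geq1/2$ when the gate is open, and $|g_\bullet|\le2/t$ when it is shut. The claim follows from the choice of $\gamma$.
\end{claimproof}

In particular, a gate that is open on a subinterval of $I_t$ of length $t^{-L}$ satisfies $\int_{I_t}G(g_\bullet)\geq t$.

\begin{claim}\label{cl:search}
For all large $t$ and all real numbers $v_0^*,\dots,v_{\nu+1}^*$ of modulus at most $t^{1/2}$, there is a subinterval of $I_t$ of length $t^{-L}$ on which $|v_j-v_j^*|\le t^{-\beta}$ for every $j$.
\end{claim}

\begin{claimproof}
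On any subinterval of $I_t$ of length $t^{2-\alpha_j}$, the phase of $\zeta_j$ makes a full turn. By non-degeneracy the amplitude of $v_j$ is of order $t$, so $v_j$ takes the value $v_j^*$ there. Since $v_j'=O(t^{\alpha_j})$, the inequality for $j$ holds on a further subinterval of length $t^{-\alpha_j-\beta-1}=t^{2-\alpha_{j+1}}$. As $t^{2-\alpha_0}\le|I_t|$, we can apply this successively for $j=0,\dots,\nu+1$. The last interval has length $t^{2-L}$.
\end{claimproof}

\begin{claim}\label{cl:lock}
$z_j=e^{\ii v_j}+O(t^{1-\beta})$.
\end{claim}

\begin{claimproof}
We have $v_j'=\tilde v_j+O(1/t)$, so $w=z_je^{-\ii v_j}$ satisfies
\[
w'=G(g_j)\,(e^{-\ii v_j}-w)+O(1/t).
\]
By Claim~\ref{cl:search} with $v_j^*=0$, the gate $g_j$ is open on a subinterval of $I_t$ of length $t^{-L}$. It is shut whenever $|v_j|>t^{1-\beta}$. Hence \eqref{eq:track} applies on $I_t$ with $w_*=1$, $\delta=O(t^{1-\beta})$ and $\delta'=O(1/t)$.
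\end{claimproof}

\begin{claim}\label{cl:test}
Suppose that $|\xi(t)|\le t$.
\begin{itemize}
\item[(a)] If $g_P$ is not shut at time $t$, there is an integer zero $n$ of $P$ with $v_j=2\pi n_j+O(t^{-b})$ for $1\le j\le\nu$, and $|n_1\xi-(n_2,n_3)|\le2$.
\item[(b)] Let $n$ be an integer zero of $P$ with all $|n_j|\le t^{1/3}$ and $|n_1\xi(t)-(n_2,n_3)|\le1$. If $\xi$ varies by $O(t^{-\beta})$ on $I_t$, then $\int_{I_t}G(g_P)\geq t$.
\end{itemize}
Both statements also hold for $Q$ and $g_Q$, with $r$ in place of $\xi$ and $|r-n_1|$ in place of $|n_1\xi-(n_2,n_3)|$. For $Q$ no a priori bound on $\xi$ or $r$ is needed.
\end{claim}

\begin{claimproof}
(a) We have $D_P\le t^{-2b}$. By Claim~\ref{cl:lock}, $v_j=2\pi n_j+O(t^{-b})$ for some integers $n_j=O(t)$, $0\le j\le\nu$. Since $|S_P|\le1$, we get $36(v_0-6)^2\le50$, which forces $n_0=1$. We also get $|v_1\xi-(v_2,v_3)|\le\sqrt{50}<4\pi$, which gives the last inequality. The gradient of $\hat P$ is $O(t^{b-1})$ in the region concerned. So $(2\pi)^bP(n)=O(1/t)$, and the integer $P(n)$ is zero. For $Q$ the argument is the same, because $|v_0r-v_1|\le\sqrt{50}$ already implies $r=O(t)$.

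(b) Put $v_0^*=2\pi$ and $v_j^*=2\pi n_j$ for $1\le j\le\nu$. Since $36(2\pi-6)^2+4\pi^2<49$, we can choose $v^*_{\nu+1}\in[0,7]$ so that $S_P$ vanishes at $(v^*,\xi(t))$. Consider the interval given by Claim~\ref{cl:search}. There $z_j-1=O(t^{1-\beta})$ by Claim~\ref{cl:lock}. Moreover $\hat P$ and $S_P$ are polynomials of degree at most $b$, evaluated within $O(t^{-\beta})$ of a zero of size $O(t)$, so they are $O(t^{b-1-\beta})$. Hence $D_P=O(t^{-2b-4})$ and the gate is open on this interval. The argument for $Q$ is identical.
\end{claimproof}

\begin{claim}\label{cl:pace}
We have $r\to+\infty$, $s\to+\infty$, $r\le\rho+3$, $s\le\rho+4$ and $s'=O(t^{-2/3})$.
\end{claim}

\begin{claimproof}
Suppose that $g_Q$ is not shut. Claim~\ref{cl:test}(a) gives an integer $n_1$ with $|r-n_1|\le2$ and $W(2|n_1|)^4=O(t)$. So $|n_1|\le\rho(t)$ and $r\le\rho(t)+2$. Therefore $r'=O(t^{-2})$ whenever $r>\rho+2$.

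Fix $T$ so large that this $O(t^{-2})$ bound has integral at most $1$ over $[T,\infty)$. Let $t$ be so large that $\rho(t)+2\geq r(T)$. If $r(t)>\rho(t)+2$, consider the last time in $[T,t]$ at which $r$ equals the number $\rho(t)+2$. From then on $r>\rho+2$, because $\rho$ is non-decreasing. Hence $r(t)\le\rho(t)+3$.

Since $r'\geq-O(t^{-2})$, either $r\to+\infty$, or $r$ has finite total variation and converges. Assume the latter. Then there are arbitrarily large $t$ for which the variation of $r$ on $I_t$ is at most $|I_t|$, for otherwise consecutive intervals of this form would give infinite variation. Let $n_1$ be an integer nearest to $\lim r$, and extend it to a zero of $Q$. For these $t$, Claim~\ref{cl:test}(b) shows that $r$ increases by at least $t-1$ on $I_t$. This is a contradiction, so $r\to+\infty$.

Finally $(ts)'=r+O(1/t)$. So $s\to+\infty$ and $s\le\rho+4$, and then $s'=O(t^{-2/3})$.
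\end{claimproof}

It follows that $\sigma\to+\infty$, that $\sigma'=O(1)$, and that $\sigma\le\rho+O(1)$.

\begin{claim}\label{cl:out}
$y(t)-c(\xi(t))\to0$.
\end{claim}

\begin{claimproof}
Let $n=2\rho(t)$, so that $\xi(t)\in[-n,n]^2$. Let $p$ be a point of $\Z^2$ nearest to $q_n\xi(t)$. The corresponding entry of level $n$ extends to a zero of $P$ bounded by $W(n)\le t^{1/3}$. By Claim~\ref{cl:test}(b), $\int_{I_t}G(g_P)\geq t$.

Now let $t'\in I_t$ be any time at which $g_P$ is not shut. Claim~\ref{cl:test}(a) gives an entry $(q,p,a)$, of some level $n'$, such that
\[
|\xi(t')-p/q|\le 2/q,\qquad (v_1,v_{3+l})(t')=2\pi(q,a_l)+O(t^{-b}).
\]
In particular $v_1(t')\geq1$ and $q=O(t)$. Since $|\xi(t)-\xi(t')|=O(t^{-\beta})$, we get $|\xi(t)-p/q|\le3/q$. As $p/q\in[-n',n']^2$, this implies $n'\geq\sigma(t)-3$. By \eqref{eq:modulus} and \eqref{eq:entry}, at time $t'$,
\[
\frac{2v_1v_{3+l}}{v_1^2+v_{3+l}^2}=\psi(a_l/q)+O(t^{-b})=c_l(\xi(t))+O(1/\sigma(t)).
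\]

Write the equation of $y_l$ as $y_l'=B-Ay_l$, with
\[
A=G(g_P)(v_1^2+v_{3+l}^2),\qquad B=2G(g_P)v_1v_{3+l}+O(1).
\]
When the gate is shut, $A$ and $B$ are $O(1)$. When it is not shut, $A\geq G(g_P)$. So $\int_{I_t}A\geq t/2$, and \eqref{eq:track} applies on $I_t$ with $w_*=c_l(\xi(t))$, $\delta=O(1/\sigma(t))$ and $\delta'=O(1)$.
\end{claimproof}

It remains to compute the averages. Write $\vartheta=Re^{\ii(t+\theta_0)}+O(1/t)$ with $R>0$. Uniformly in $\theta\in[0,2\pi]$,
\[
\sigma(t+\theta)=s(t)+R\cos(t+\theta+\theta_0)+O(t^{-2/3}).
\]
For $n=2\rho(t)$ we have $q_n\le t^{1/3}$, so this error is less than $3/q_n$. By \eqref{eq:modulus} and Claim~\ref{cl:out},
\[
\frac1{2\pi}\int_t^{t+2\pi}\varphi(y)=\int_{-R}^R\varphi\bigl(c(s(t)+w,u)\bigr)\,\frac{dw}{\pi\sqrt{R^2-w^2}}+o(1).
\]
Suppose that $c(\cdot,u)$ is $\mu$-distributed. Approximating the probability density on the right by step functions in $L^1$, we see that the integral tends to $\int\varphi\,d\mu$.
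\end{proof}

\subsection{Folding the system into a box}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Introduce $\eps$ and $\eta$ by $t=\eps^{-2}$ and $u=\eta/\eps$. Keep $y$ unchanged. Divide $r$ and $s$ by $t^{e}$, where $e=L+\gamma+3$, and divide each remaining variable by $t$. Let $x\in\R^d$ consist of $y$, $\eps$, $\eta$ and the rescaled variables, so that $d=m+5\nu+15$. Let $X$ be the box in which each of these real or complex coordinates has modulus at most $1$. Let $Z$ be the set where $\eps$, or one of the rescaled oscillators $\vartheta$ and $\zeta_j$, vanishes.

Let $V$ be the vector field that expresses $t\,\frac{d}{dt}$ in these coordinates. Its components are polynomials in $x$ and $1/\eps$ with rational coefficients, and $V^\eps=-\eps/2$, $V^\eta=-\eta/2$. Choose an even $J$ such that $F_0=\eps^JV$ is a polynomial divisible by $\eps$, and set
\[
F=\kappa\,\eps^kF_0 .
\]
Here $k>J+2$ is a large even integer depending only on $m$, and $\kappa\in(0,1)$ is a small rational number. Both are specified below.

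\medskip
\noindent\textbf{Invariance of $X$.} Let $w$ be one of the real or complex coordinates of a point of $X$ with $\eps\ne0$, so that $t\geq1$. We claim that
\begin{equation}\label{eq:inward}
\langle w,V^w\rangle\le-1/2\qquad\text{if }|w|=1 .
\end{equation}
This is clear for $\eps$ and $\eta$. For $y_l$ it follows from the term $-y_l$ in \eqref{eq:sys}. The moduli of $\vartheta,\zeta_j,z_j,g_\bullet$ do not increase when they are at least $1$, and division by $t$ adds $-w$ to $V^w$. For $r$ we have $V^w=t^{1-e}G(g_Q)-ew$, with $0\le G(g_Q)\le t^{e-1}$ on $X$. For $s$ we have $V^w=r/t^e-(1+e)w$. This proves \eqref{eq:inward}. Since $F=0$ on $\{\eps=0\}$, the flow leaves $X$ invariant.

The map $\id+F$ multiplies both $\eps$ and $\eta$ by $1-\kappa\eps^{k+J}/2\in[1/2,1]$. For any other coordinate $w$, \eqref{eq:inward} and the Lipschitz continuity of $F_0$ give a constant $C$ such that, on $X$,
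\[
|F_0|\le C,\qquad\langle w,F_0^w\rangle\le-\eps^J/2+C(1-|w|).
\]
Put $h=\kappa\eps^k$. If $2C\kappa\le1$ and $2C^2\kappa\le1$, then
\begin{equation}\label{eq:margin}
|w+hF_0^w|^2\le|w|^2+2Ch(1-|w|)-h\eps^J+C^2h^2\le1-h\eps^J/2 .
\end{equation}
So $\id+F$ sends $X$ into itself.

\medskip
\noindent\textbf{Pseudo-orbits.} Call \emph{pseudo-orbit} a locally Lipschitz curve $x(\tau)$ in $X$ along which $\eps\neq0$, $\eps\to0$, the ratio $u=\eta/\eps$ is constant, and
\[
\frac{dx}{d\tau}=F(x)+O(|\eps|^{2k-1})=\kappa\eps^{k+J}\bigl(V(x)+O(|\eps|^{k-J-1})\bigr)
\]
almost everywhere. Along such a curve
\begin{equation}\label{eq:time}
\frac{dt}{d\tau}=\kappa\,t^{1-(k+J)/2}\bigl(1+O(|\eps|^{k-J-2})\bigr),
\end{equation}
so $t$ can eventually be used as a parameter. On $X$, the field $V$ and the derivative of our change of variables are bounded by powers of $1/|\eps|$ that do not depend on $k$. By the chain rule, the original variables satisfy \eqref{eq:sys} up to an error $O(|\eps|^{k-k_0})$, where $k_0$ depends only on $m$. We take $k\geq k_0+4$. Then every pseudo-orbit gives an approximate solution.

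Suppose that this solution is non-degenerate. By Proposition~\ref{prop:core}, all coordinates other than $y$ tend to $0$, and $y-c(\sigma,u)\to0$. Since $\sigma$ is continuous and tends to $+\infty$, the pseudo-orbit accumulates exactly on $\Lambda_u$.

By \eqref{eq:time}, the density $d\tau/dt$ varies by a factor $1+o(1)$ on $[t,t+2\pi]$, and this interval accounts for a vanishing proportion of the elapsed time $\tau$. So if $c(\cdot,u)$ is $\mu$-distributed, the last assertion of Proposition~\ref{prop:core} shows that the time averages of the pseudo-orbit converge to $\mu$.

\medskip
\noindent\textbf{Orbits.} Let $x\in X\setminus Z$. Its orbit under the flow is a pseudo-orbit on which $|\vartheta|$ and the $|\zeta_j|$ are non-zero constants. This proves the theorem for the flow.

For the map, join consecutive points of the orbit by segments, each traversed in unit time. The steps are $O(|\eps|^k)$ and $DF=O(|\eps|^{k-1})$. Also $\eps$ and $\eta$ are multiplied by the same factor at each step. So the resulting curve is a pseudo-orbit. As the steps tend to zero, it has the same accumulation points and limiting averages as the orbit.

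We check non-degeneracy. Put $\bar h=\kappa\eps^{k+J}$. One step multiplies the original variable $\zeta_j$ by
\[
\frac{1-\bar h+\ii\bar h\alpha_jt^{\alpha_j}}{(1-\bar h/2)^2},
\]
and it multiplies $\vartheta$ by the same expression with $1$ in place of $\alpha_j$. These factors are non-zero and have modulus $1+O(\bar h^2t^{2L})$. The increment $\Delta t$ of $t$ in that step is comparable to $\bar ht$. If $k\geq4L+2$, then $\bar h^2t^{2L}=O(t^{-2}\Delta t)$, which is summable. So the moduli have non-zero limits, and the theorem holds for the map.
\end{proof}

\begin{remark}\label{rem:global}
For the flow, (a) and (b) hold for every $x\in\R^d\setminus Z$. Indeed, the bounds in the proof of Claim~\ref{cl:gate} show that exact solutions of \eqref{eq:sys} exist on $[t_0,\infty)$ for any $t_0>0$ and any initial data, and Proposition~\ref{prop:core} applies to them directly. Note also that for small $\kappa$ the map $\id+F$ is a diffeomorphism of $X$ onto its image.
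\end{remark}

\section{Quadratic systems and computationally complex attractors}\label{sec:cor}

At the price of more variables and a smaller basin, the degree can be lowered to two.

\begin{theorem}\label{thm:quad}
Let $c:\R^2\to[-1,1]^m$ be computable. There is a quadratic vector field $\tilde F$ with rational coefficients, in a dimension bounded in terms of $m$, such that conclusions (a) and (b) of Theorem~\ref{thm:sim} hold on a non-empty open set, both for its flow and for $\id+\tilde F$.

Consequently, for $K$, $K'$ and $\mu$ as in Theorem~\ref{thm:main}, there are a quadratic flow and a quadratic map for which, in some non-empty open set, almost every point has $\omega(x)=K$, a generic point has $\omega(x)=K'$, and every point has empirical measures converging to $\mu$.
\end{theorem}

\begin{proof}
Write each component of $F$ as a linear combination of monomials $x^U$, where $U$ is a word in the real coordinates, of length greater than $k$, whose first $k$ letters are $\eps$. For $F^\eps$ and $F^\eta$ use the words $\eps^{k+J}\eps$ and $\eps^{k+J}\eta$. Introduce a new variable $x_U$ for each proper prefix $U$ of length at least $2$ of these words, and put $x_\eps=\eps$. Let $Ui$ denote the word $U$ followed by the coordinate $x_i$.

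The old components of $\tilde F$ are those of $F$, with each monomial $x^{Ui}$ replaced by $x_Ux_i$. The component for the new variable $x_{Ui}$ is $x_Ux_i-x_{Ui}$. Thus $\tilde F$ is quadratic.

Put $\Delta_U=x_U-x^U$ and $j(U)=\min(|U|,k)$. Let $\mathcal U$ be the set where
\[
x\in X,\qquad0<|\eps|<\eps_0,\qquad|\Delta_U|\le C_U|\eps|^{k+j(U)-1}\ \text{ for all }U .
\]
We will choose the constants $C_U$, and then $\eps_0$, so that $\mathcal U$ is forward invariant.

On $\mathcal U$, the old components of $\tilde F$ equal $F+O(|\eps|^{2k-1})$. If $\eps_0$ is small, then \eqref{eq:inward} and \eqref{eq:margin} still keep $x$ in $X$. The coordinates $\eps$ and $\eta$ contract at one common rate, equal to $\kappa\eps^{k+J}/2$ up to a factor close to $1$. Moreover, a monomial $x^U$ changes by at most $C_1|\eps|^{k+j(U)-1}$ per unit time, where $C_1$ does not depend on the $C_U$. Since
\[
|\Delta_Ux_i|\le C_U|\eps|^{k+j(Ui)-1},
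\]
the next value of $\Delta_{Ui}$ under the map has modulus at most $(C_U+C_1)|\eps|^{k+j(Ui)-1}$. For the flow, the same bound holds for $|\Delta_{Ui}'+\Delta_{Ui}|$. Take $C_\eps=0$ and $C_{Ui}=2(C_U+C_1)$. For small $\eps_0$ the powers of $|\eps|$ involved decay at an arbitrarily small relative rate, so the inequalities on the $\Delta_U$ are preserved. Thus $\mathcal U$ is forward invariant in both cases.

Along an orbit in $\mathcal U$ the new variables tend to zero. The old ones, interpolated linearly in the case of the map, form a pseudo-orbit with uniform constants. In particular the original variables $|\vartheta|$ and $|\zeta_j|$ vary by $O(\eps_0^2)$ in total. So for small $\eps_0$ the orbit is non-degenerate if all these moduli initially exceed $1$. This condition defines a non-empty open subset of the interior of $\mathcal U$, on which (a) and (b) hold. The last assertion follows as in the proof of Theorem~\ref{thm:main}.
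\end{proof}

We now collect the consequences of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:char}
Let $K\subset[-1,1]^m$ be compact and non-empty, and let $\mu$ be a probability measure on $[-1,1]^m$.
\begin{enumerate}
\item $K$ is the metric attractor of a polynomial flow if and only if it is connected and $\Pi_2$. The same holds for topological attractors.
\item If $K$ is connected, it is the metric (or topological) attractor of a polynomial map if and only if it is $\Pi_2$.
\item $\mu$ is the physical measure of a polynomial map (or flow) if and only if it is limit computable.
\item $K$ is the statistical attractor of a polynomial map (or flow) if and only if it is $\Sigma_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Necessity is Proposition~\ref{prop:upper}. Sufficiency in (1), (2) and (3) is Theorem~\ref{thm:main}, where for (3) we take the whole cube as both continua.

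For (4), let $K$ be $\Sigma_2$. Starting from each ball that meets $K$, the oracle $\emptyset'$ finds a sequence of balls meeting $K$, each with closure inside the previous one and with radii tending to zero. This gives a dense sequence $(x_i)_{i\geq1}$ in $K$ that is computable from $\emptyset'$. Apply (3) to $\sum_i2^{-i}\delta_{x_i}$.
\end{proof}

The Mandelbrot set is connected \cite{DH}, and its complement is effectively open. By Theorem~\ref{thm:main}(ii), Remark~\ref{rem:global} and a rescaling, it is the $\omega$-limit set of almost every solution of a polynomial differential equation with rational coefficients.

\begin{corollary}\label{cor:complete}
There are polynomial maps, and polynomial flows, with each of the following behaviours.
\begin{enumerate}
\item The metric and topological attractors coincide and are $\Pi_2$-complete, and the statistical attractor is $\Sigma_2$-complete.
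\item The metric attractor is computable and the topological attractor is $\Pi_2$-complete.
\item The metric attractor is $\Pi_2$-complete and the topological attractor is computable.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\mathit{Tot}$ be the $\Pi_2$-complete set of indices of total machines, and $\mathit{Fin}$ the $\Sigma_2$-complete set of indices of machines with finite domain. Put $K_0=[0,1]\times\{0\}$ and
\[
K_1=K_0\cup\bigcup_{n\in \mathit{Tot}}\{2^{-n}\}\times[0,2^{-n}],\qquad
K_2=\{(0,0)\}\cup\{(2^{-n},0):n\in \mathit{Fin}\}.
\]
A closed cube that misses $K_0$ can meet only finitely many of the vertical segments, with a computable bound on $n$. So the continuum $K_1$ is $\Pi_2$. The closed ball of radius $2^{-n-2}$ about $(2^{-n},2^{-n})$ meets $K_1$ if and only if $n\in \mathit{Tot}$, so $K_1$ is complete. Similarly $K_2$ is $\Sigma_2$-complete, and as in Corollary~\ref{cor:char} it is the support of a limit computable measure.

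Apply Theorem~\ref{thm:main} with this measure to the pairs $(K_1,K_1)$, $(K_0,K_1)$ and $(K_1,[-1,1]^2)$.
\end{proof}

\begin{corollary}\label{cor:mixing}
There is a polynomial map whose metric, topological and statistical attractors coincide, whose physical measure is mixing and has positive entropy, and for which neither the attractor nor the measure is computable.
\end{corollary}

\begin{proof}
Let $a\in(0,1)$ be a non-computable limit of a computable sequence of rational numbers. Apply Theorem~\ref{thm:main} to $K=K'=\{a\}$, and take the product of the resulting map with $w\mapsto1-2w^2$ on $[-1,1]$. The attractor is $\{a\}\times[-1,1]$, and the physical measure is the product of $\delta_a$ with the arcsine law. Either of them would allow us to compute $a$.
\end{proof}

\begin{corollary}\label{cor:universal}
For each $m$ there is one polynomial map, and one polynomial flow, such that every $\Pi_2$ continuum in $[-1,1]^m$ is the $\omega$-limit set of all points of some non-empty open set.
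\end{corollary}

\begin{proof}
For an integer $\sigma$, let $c_n(\sigma)$ be the last rational point of the cube printed by the $n$th Turing machine within $\sigma$ steps, or the origin if there is none. We assume that at most one point is printed per step. Interpolate linearly in $\sigma$. Let $c(\sigma,u)=c_n(\sigma)$ for $u\in[2n,2n+1]$, interpolate linearly in $u$ between these intervals, and let $c(\sigma,u)=c_0(\sigma)$ for $u<0$. Then $c$ is computable.

The proof of Theorem~\ref{thm:main}, with every $\chi_n$ replaced by $0$, shows that each $\Pi_2$ continuum is the limit set of a polygon through a computable sequence of rational points. It is therefore the limit set of some $c_n$. Now apply Theorem~\ref{thm:sim}.
\end{proof}

\begin{remark}
The attractors in Theorem~\ref{thm:main} consist of fixed points. Some degeneracy of this kind is unavoidable in a statement about all $\Pi_2$ continua, since a flow fixes every point of an invariant continuum that contains no arc. Our construction does not produce transitive $\Pi_2$-complete attractors, does not address strongly attracting ones, and is not stable under changes of the coefficients. We also leave open the least dimension in which these phenomena occur, and the classification of the disconnected metric and topological attractors of polynomial maps.
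\end{remark}

\end{document}
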